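\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\HF{\widehat{\operatorname{HF}}}
\def\HFK{\widehat{\operatorname{HFK}}}
\def\CFD{\widehat{\operatorname{CFD}}}
\def\SFH{\operatorname{SFH}}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title{Incompressible tori and the growth of Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an irreducible rational homology sphere containing $n\ge1$ disjoint, pairwise non-parallel incompressible tori has Heegaard Floer homology of rank greater than $2^{n/13}$. Exponential growth is the best possible. The main step is a product inequality, proved with immersed curves, for gluing two link complements along a torus.
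\end{abstract}

\maketitle

\section{Introduction}

The Heegaard Floer homology of a rational homology $3$-sphere $Y$, taken with coefficients in $\F=\Z/2\Z$, satisfies $\dim\HF(Y)\ge|H_1(Y)|$, and $Y$ is an \emph{L-space} when equality holds. Hedden and Levine \cite{HL} proved that $\dim\HF(Y)>1$ whenever $Y$ is a splice of two nontrivial knots in L-space homology spheres. Eftekhary \cite{Eft} removed the hypothesis on the ambient manifolds. Hanselman, Rasmussen, and Watson \cite{HRW} then showed that any separating essential torus forces $\dim\HF(Y)\ge5$, and that this value is attained. They also introduced the function
\[
f(n)=\min\{\dim\HF(Y)\mid Y\text{ is a rational homology sphere with $n$ JSJ tori}\}
\]
\cite[Section 7]{HRW}. Their theorem gives $f(n)\ge5$ for $n\ge1$, and we know of no earlier lower bound for $f(n)$ that tends to infinity. In this paper we determine the type of growth of $f$.

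Call a family of disjoint tori in $Y$ \emph{nested} if each piece into which it cuts $Y$ has at most two boundary components. Our main result is as follows.

\begin{thm}\label{thm:main}
Let $Y$ be an irreducible rational homology sphere containing $n\ge1$ disjoint, pairwise non-parallel incompressible tori. Then
\[
\dim\HF(Y)>2^{n/13}.
\]
If the tori are nested, then $\dim\HF(Y)\ge(8/5)^n$.
\end{thm}

\noindent These bounds exceed $5$ for $n\ge31$ and $n\ge4$, respectively; for smaller $n$ they add nothing to \cite{HRW}. With the examples in Section \ref{sec:examples}, we obtain:

\begin{cor}\label{cor:f}
There is a constant $C$ such that $2^{n/13}<f(n)\le C^n$ for all $n\ge1$.
\end{cor}

Hedden and Levine deduce their theorem by bounding $\dim\HF$ of the splice below by twice the product of the ranks of the two knot Floer groups in extremal Alexander grading. We need a product bound that applies to every gluing and can be iterated. For a compact, connected, oriented $3$-manifold $M$ with torus boundary, let $r(M)$ be the least value of $\dim\HFK(Y,K)$ over all knots $K\subset Y$ with exterior $M$.

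\begin{thm}\label{thm:product}
If $Y$ is obtained by gluing $M_1$ to $M_2$ along their torus boundaries, by any orientation-reversing diffeomorphism, then
\[
\dim\HF(Y)\ge\tfrac25\,r(M_1)\,r(M_2).
\]
\end{thm}

\noindent The constant cannot be raised above $\frac12$. We prove the theorem for complements of links as well as knots (Theorem \ref{thm:links}), which has the following consequences.

\begin{cor}\label{cor:knots}\
\begin{enumerate}
\item If $Y$ is obtained by any gluing of the exteriors of knots $K_1\subset Y_1$ and $K_2\subset Y_2$ in rational homology spheres, then
\[
\dim\HF(Y)\ge\tfrac25\prod_{j=1}^2\bigl(\dim\HFK(Y_j,K_j)-\dim\HF(Y_j)\bigr).
\]
\item If $K\subset S^3$ is a satellite knot with companion $C$ and essential satellite torus, then
\[
\dim\HFK(K)\ge\tfrac85\bigl(\dim\HFK(C)-1\bigr)>\dim\HFK(C).
\]
\end{enumerate}
\end{cor}

Our main tool is the description of bordered Floer homology \cite{LOT} by immersed curves in a punctured torus \cite{HRW,HRW2}. In Section \ref{sec:bordered} we extend it to link complements, and show that apart from standard figure eights, no component of the invariant makes a full turn around the puncture. In Section \ref{sec:gluing} we find many nested circles around the puncture inside each of two such invariants, and count the intersections that these circles force. In Section \ref{sec:many} we cut $Y$ along tori. The product inequality gains a definite factor from each piece with two boundary components, and a Dehn filling argument gains a factor from the pieces with one.

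The idea of looking for intersections near the puncture comes from the proof of the bound $5$ in \cite{HRW}, which counts pairs of corners of tightened curves. The closest earlier inequalities for gluing along a torus are the pinching inequalities of \cite{HRW} and \cite{BE}, and the satellite inequality of Baldwin, Hanselman, and Sivek \cite{BHS}. For knots in $S^3$ the last of these gives $\dim\HFK(K)\ge\dim\HFK(C)$ when the winding number is nonzero; Shen \cite{Shen} had treated $(1,1)$-patterns. These results say that the rank does not drop, whereas Theorem \ref{thm:main} requires it to increase by a fixed factor.

\section{Bordered Heegaard Floer homology}\label{sec:bordered}

Throughout, $N$ is a compact, connected, oriented $3$-manifold whose boundary consists of $k\ge0$ tori. If $k\ge1$ and $\alpha$ is a choice of slope on each of them, let $d(N,\alpha)$ be the dimension of the sutured Floer homology \cite{Juh06} of $N$ with two sutures of the chosen slope on each torus. This is the rank of the link Floer homology of the cores of the corresponding Dehn filling. If $k=0$, set $d(N)=\frac12\dim\HF(N)$. In either case $2d(N,\alpha)$ is the dimension of $\SFH$ after a ball is removed and one suture is placed on its boundary \cite[Section 9]{Juh06}. Put
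\[
r(N)=\min_\alpha d(N,\alpha),\qquad \nu(N)=2^{-k}r(N).
\]
We write $N(\beta)$ for the Dehn filling of one boundary torus along $\beta$.

\subsection{Curves in the punctured torus}

Give $T^\circ=(\R^2\smallsetminus\Z^2)/\Z^2$ a complete hyperbolic metric of finite area. The elliptic involution $\theta$ may be taken to be an isometry. A \emph{multicurve} is a finite set of primitive, homotopically nontrivial closed curves with multiplicities. The geometric intersection number $i$ is extended bilinearly, and $i(X,X)$ refers to two transverse copies of $X$.

For a slope $\beta$, let $l_\beta$ be the simple closed curve of slope $\beta$, and let $a_\beta$ be the simple arc of slope $\beta$ from the puncture to itself. Every essential simple arc is one of these. The \emph{figure eight} $e_\beta$ runs along $a_\beta$, circles the puncture, runs back, and circles the puncture in the opposite sense. The evident drawing of $e_{\beta'}$ has three double points and forms no bigon with $a_\beta$, so
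\begin{equation}\label{eq:eight}
i(e_\beta,e_\beta)\le6,\qquad i(a_\beta,e_{\beta'})=2\,i(a_\beta,a_{\beta'})+4 .
\end{equation}

We use the coefficient maps $D_I$ of a type $D$ structure $V=V^0\oplus V^1$ over the torus algebra, as in \cite[Section 2.2]{HL}. A reduced structure is \emph{extendable} if one can add maps $D_I$, indexed by the cyclically consecutive strings in $\{0,1,2,3\}$ containing exactly one $0$, so that for each such string $\sum_{JK=I}D_K\circ D_J$ is the identity if $I$ has length four and is zero otherwise.

\begin{theorem}[{\cite[Sections 3--5]{HRW}}]\label{thm:HRW}
Up to homotopy equivalence, extendable type $D$ structures correspond to multicurves with local systems, the multiplicity of a curve being the rank of its local system. The correspondence takes direct sums to unions and is compatible with reparametrization of the torus. The dimensions of $V^0$ and $V^1$ in a reduced model are the intersection numbers with the two parametrizing arcs.

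Let $\pair{\ ,\ }$ denote the dimension of the homology of the bordered pairing. For two curves with local systems, $\pair{X,X'}=i(X,X')$ unless the underlying curves coincide. In that case one adds twice the dimension of the space of homomorphisms between the local systems.
\end{theorem}

For $M$ with a single boundary torus, $\CFD(M)$ is extendable \cite{HRW}, and its multicurve $\Gamma(M)$ is $\theta$-invariant \cite[Section 3]{HRW2}. If $b_1(M)=1$, each component is homologous in $\partial M$ to a multiple of the rational longitude \cite[Section 6]{HRW}. A solid torus gives $l_\lambda$, and the exterior $F$ of the figure-eight knot gives $l_\lambda\sqcup e_\mu$ \cite[Section 1]{HRW}.

\subsection{Invariants of link complements}

Fix a component $T$ of $\partial N$ and slopes $\alpha$ on the other components. Regard $T$ as a parametrized punctured torus together with a disk carrying one suture arc. This makes $N$ a bordered sutured manifold in the sense of Zarev \cite{Zarev}, with a type $D$ structure $\CFD(N,\alpha)$ over the torus algebra. It is computed from a bordered diagram $\mathcal H$ having the usual basepoint $z$ on its boundary and two more basepoints for each remaining torus. The component of the complement of the $\beta$-circles that contains $z$ is planar and contains no other basepoint.

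\begin{proposition}\label{prop:extend}
$\CFD(N,\alpha)$ is extendable.
\end{proposition}

\begin{proof}
Let $\mathcal H_0$ be the genus-one bordered diagram with a single $\beta$-circle parallel to the boundary, and a second basepoint $w$ on the far side of that circle. This diagram is nice. Its type $A$ module has generators $y_0,\dots,y_3$, and its only nontrivial operations are $m_2(y_i,\rho_{i+1\cdots j})=y_j$ for $i<j$. Its box tensor product with a reduced model $V$ of $\CFD(N,\alpha)$ is $V^0\oplus V^1\oplus V^0\oplus V^1$, with
\[
\partial(y_i\otimes v)=\sum_{j>i}y_j\otimes D_{i+1\cdots j}(v).
\]
By the pairing theorem \cite{Zarev}, this complex computes $\SFH$ of the sutured manifold described by $\mathcal H_0\cup\mathcal H$. There the suture at $z$ bounds a disk component of $R_+$, while the sutures at $z$ and $w$ cobound an annulus component of $R_-$. Thus $R_-$ is compressible, and $\SFH$ vanishes \cite[Propositions 9.15 and 9.18]{Juh06}.

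Choose $h$ with $\partial h+h\partial=\mathrm{id}$. Define $D_{i+1\cdots3\,0\,1\cdots j}$ to be the component of $h$ from the $y_i$ summand to the $y_j$ summand. The sixteen components of the equation $\partial h+h\partial=\mathrm{id}$ are exactly the relations required of an extension.
\end{proof}

Let $\Gamma(N,\alpha)$ denote the resulting multicurve. By \cite{Zarev}, the two idempotent summands of a reduced model are the sutured Floer groups for the two parametrizing slopes. Gluing two of our bordered sutured manifolds leaves a sphere with one suture. Theorem \ref{thm:HRW} therefore gives
\begin{align}
i(a_\beta,\Gamma(N,\alpha))&=d(N,\beta,\alpha),\label{eq:arc}\\
\pair{\Gamma(N_1,\alpha_1),\Gamma(N_2,\alpha_2)}&=2\,d(N_1\cup_TN_2,\alpha_1,\alpha_2).\label{eq:pair}
\end{align}
In \eqref{eq:pair} the tori are identified by the gluing map composed with $\theta$. The involution will not matter, since in each use of \eqref{eq:pair} one of the multicurves is already known to be $\theta$-invariant.

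\subsection{Figure eights and full turns}

A closed geodesic \emph{makes a full turn at $\beta$} if one of its lifts to the universal cover crosses both $b$ and $\pi b$, where $b$ is a lift of $a_\beta$ and $\pi$ generates the stabilizer of an endpoint of $b$. The loop around the puncture, represented by a horocycle, makes a full turn at every slope.

\begin{lemma}\label{lem:turn}
For any curve $X$ with a local system, $\pair{e_\beta,X}\le2\,i(a_\beta,X)$. If equality holds, then either $X$ is $e_\beta$ with a trivial local system, or $X$ makes no full turn at $\beta$.
\end{lemma}

\begin{proof}
If $X$ is $e_\beta$ with monodromy $A$ of rank $m$, then $\pair{e_\beta,X}\le6m+2\dim\ker(A+I)\le8m=2\,i(a_\beta,X)$, and equality forces $A=I$.

Otherwise $\pair{e_\beta,X}=i(e_\beta,X)$. Draw $e_\beta$ so close to $a_\beta$ and to the puncture that it meets $X$ in $2\,i(a_\beta,X)$ points. For each pair $b,\pi b$ as above, a lift of this drawing enters the cusp along one of the two and leaves along the other. If $X$ makes a full turn, a lift of $X$ crosses such a lift twice, so the intersection is not minimal.
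\end{proof}

\begin{lemma}\label{lem:E}
$\Gamma(T^2\times I,u)=e_u$.
\end{lemma}

\begin{proof}
Call this multicurve $E$, and let $v$ be a slope at distance one from $u$. The link Floer homology of the Hopf link has rank $4$, so $i(a_v,E)=4$. Pairing with solid tori gives $\pair{l_u,E}=0$ and $\pair{l_v,E}=2$. The knot Floer homology of the figure-eight knot has rank $5$, so pairing with $F$ gives $\pair{l_v\sqcup e_u,E}=10$. Hence $\pair{e_u,E}=8$, and $i(a_u,E)\ge4$ by Lemma \ref{lem:turn}.

Draw $u$ vertically in $\R^2\smallsetminus\Z^2$. Since $E$ misses $l_u$, each piece of $E$ cut along $a_u$ returns to the column of punctures from which it starts. It passes at least one puncture, and crosses $a_v$ once for each puncture it passes. Thus there are exactly four pieces, each passing one puncture, and every component meets $a_u$. In particular, equality holds in Lemma \ref{lem:turn} for every component.

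If in each component all pieces traveled in the same vertical direction, we would have $i(l_v,E)\ge4$. So two consecutive pieces travel in opposite directions, and together they make a full turn. Their component must be $e_u$, which accounts for all four pieces.
\end{proof}

\begin{proposition}\label{prop:shape}
Let $\Gamma=\Gamma(N,\alpha)$.
\begin{enumerate}
\item Every component $X$ of $\Gamma$ satisfies $\pair{e_\beta,X}=2\,i(a_\beta,X)$ for all $\beta$. Either $X$ is a figure eight with a trivial local system, or it makes no full turn at any slope.
\item The multicurve $\Gamma$ is $\theta$-invariant.
\item If $b_1(N)=k$, then for all but one slope $\beta$ on $T$ we have $b_1(N(\beta))=k-1$ and $i(l_\beta,\Gamma)=2\,d(N(\beta),\alpha)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Attaching a collar does not change $N$, so Lemma \ref{lem:E}, \eqref{eq:arc}, and \eqref{eq:pair} give $\pair{e_\beta,\Gamma}=2\,i(a_\beta,\Gamma)$. Now (1) follows from Lemma \ref{lem:turn}.

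Write $\alpha=(\alpha_1,\alpha')$, and glue $F$ to the torus carrying $\alpha_1$ so that $\mu=\alpha_1$. By Lemma \ref{lem:E}, $\CFD(F)$ is the direct sum of the invariants of a solid torus and of $(T^2\times I,\mu)$. Tensoring with the bordered sutured bimodule of $(N,\alpha')$ yields
\[
\Gamma(N\cup F,\alpha')=\Gamma(N(\lambda),\alpha')\sqcup\Gamma(N,\alpha).
\]
Thus (2) follows from the case $k=1$ by induction on $k$.

The same formula shows that $\Gamma\subset\Gamma(M)$, where $M$ is obtained by gluing a copy of $F$ to every boundary torus but $T$. Each torus has at most one rationally nullhomologous slope, so if $b_1(N)=k$ we may choose the images of $\lambda$ successively to make $b_1(M)=1$. Let $\beta$ be any slope other than the rational longitude of $M$. Then $\beta$ has infinite order in $H_1(N)$ and $l_\beta$ is not a component of $\Gamma$, which proves (3).
\end{proof}

For $k=1$, the absence of a loop around the puncture was proved in \cite[Section 3]{HRW2}.

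\section{Gluing link complements}\label{sec:gluing}

This section proves the following generalization of Theorem \ref{thm:product}.

\begin{theorem}\label{thm:links}
If $X=N_1\cup_TN_2$, then $2r(X)\ge\frac25r(N_1)r(N_2)$. Equivalently,
\[
\nu(X)\ge\tfrac45\,\nu(N_1)\,\nu(N_2).
\]
\end{theorem}

Fix slopes on $\partial X$, and let $\Gamma,\Gamma'\subset T^\circ$ be the multicurves of $N_1,N_2$. Suppose that $\Gamma$ contains $q$ figure eights, counted with multiplicity. Let $\sigma$ be the system of geodesics obtained from $\Gamma$ by replacing each $e_\beta$ with two copies of $a_\beta$. By \eqref{eq:eight} and \eqref{eq:arc},
\[
c:=4q+\min_\beta i(a_\beta,\sigma)=\min_\beta i(a_\beta,\Gamma)\ge r(N_1).
\]
Define $q',\sigma',c'$ in the same way. Proposition \ref{prop:shape}(1) and \eqref{eq:eight} give $\pair{\Gamma,\Gamma'}\ge i(\sigma,\sigma')+8qq'$. In view of \eqref{eq:pair}, it is enough to prove
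\begin{equation}\label{eq:goal}
i(\sigma,\sigma')+8qq'\ge\tfrac25cc'.
\end{equation}

We shall use only that $\sigma$ and $\sigma'$ are $\theta$-invariant and make no full turns. (An arc $a_\beta$ makes none because it is simple.) These properties persist when either system is replaced by a multiple, and \eqref{eq:goal} is homogeneous in each system. So we may assume that all multiplicities are even and that $c=c'=2R+4$, with $R$ an arbitrarily large integer. It then suffices to show
\begin{equation}\label{eq:goal2}
i(\sigma,\sigma')+8qq'\ge\tfrac85R^2.
\end{equation}

Identify the universal cover of $T^\circ$ with the upper half-plane so that the stabilizer of $\infty$ is generated by $\pi(x,y)=(x+2,y)$. Then $x\mapsto x+1$ is a lift of $\theta$. A \emph{leaf} of $\sigma$ is a lift of one of its components, and a \emph{class} is a $\pi$-orbit of leaves; both are counted with multiplicity. A leaf is \emph{vertical} if it ends at $\infty$. There are $4q$ vertical classes. Say that a $\pi$-invariant set $K$ \emph{embeds} if $K\cap gK=\emptyset$ for all deck transformations $g\notin\pair{\pi}$.

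\begin{lemma}\label{lem:embed}
Let $K=\{y\ge\phi(x)\}$, where $\phi$ is positive, continuous, and $2$-periodic. Suppose that each vertical ray in $K$ meets at most $s$ nonvertical classes of $\sigma$, where $2s<c-4q$. Then $K$ embeds. The same is true after an equivariant perturbation of the leaves fixing their endpoints.
\end{lemma}

\begin{proof}
The set $K_\tau=\{y\ge\tau\phi(x)\}$ embeds for large $\tau$. If $K$ does not, take the largest $\tau\ge1$ for which there is a point $p\in K_\tau\cap gK_\tau$ with $g\notin\pair\pi$. The interior of $K_\tau$ embeds, and $p$ and $g^{-1}p$ are boundary points in different $\pi$-orbits. So the upward rays from $p$ and $g^{-1}p$ project to the two halves of a simple arc. This arc is essential, and hence the geodesic $b$ from $\infty$ to $g\infty$ is a lift of some $a_\beta$.

At least $c-4q$ leaves cross $b$. Each of them meets the ray from $p$ to $\infty$ or the ray from $p$ to $g\infty$. Since there are no full turns, no two of them lie in the same orbit of $\pi$ or of $g\pi g^{-1}$. Each ray therefore meets at most $s$ of them, a contradiction.
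\end{proof}

\begin{lemma}\label{lem:floor}
If $0<2s<c-4q$, there is $y_0>0$ such that every vertical line meets more than $s$ nonvertical classes of $\sigma$ above height $2y_0$.
\end{lemma}

\begin{proof}
Let $W$ be the set of points whose closed upward ray meets at most $s$ nonvertical classes. It is open, $\pi$-invariant, and closed under moving upward, and it contains a horoball about $\infty$. Any two of its points lie in a set $K\subset W$ as in Lemma \ref{lem:embed}, so $W$ embeds. In particular, $W$ misses all other translates of that horoball.

The number of classes met by the ray is constant on each complementary region of the leaves, so $W$ lies in the closure of the regions it contains. Since $W$ embeds and $T^\circ\smallsetminus\sigma$ has finitely many components, these regions fall into finitely many $\pi$-orbits, and their stabilizers lie in $\pair\pi$. Outside the horoballs, the closure of each region is compact modulo its stabilizer. Thus the height is bounded away from zero on $W$.
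\end{proof}

Two intervals \emph{overlap} if they meet and neither contains the other.

\begin{lemma}\label{lem:overlap}
Consider finitely many $\pi$-orbits of bounded open intervals in $\R$, each colored red or blue, with all endpoints distinct. Suppose that every point lies in red intervals from at least $m$ orbits and in blue intervals from at least $m'$ orbits. Then there are at least $2mm'$ orbits of overlapping red--blue pairs.
\end{lemma}

\begin{proof}
We induct on $m+m'$; there is nothing to prove if $mm'=0$. Let $I$ be a longest interval, say red. Each endpoint of $I$ lies in at least $m'$ blue intervals, and no interval contains both. So $I$ overlaps at least $2m'$ blue intervals. Deleting the orbit of $I$ leaves a family satisfying the hypothesis for $(m-1,m')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:links}]
Apply Lemma \ref{lem:floor} to $\sigma$ with $s=R-2q$ and to $\sigma'$ with $s=R-2q'$, whenever these numbers are positive, and take a common $y_0$. Push all curves and arcs slightly off their geodesics, to distinct parallel copies in general position. Since the multiplicities are even, we can move half of the copies so that they miss the fixed points of $\theta$, and use their images under $\theta$ for the other half.

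Now $\sigma$ and $\sigma'$ are $\theta$-invariant, their union has only transverse double points, and they meet in exactly $i(\sigma,\sigma')$ points. If the perturbation is small, the nonvertical leaves are graphs of functions of $x$ in $\{y\ge y_0\}$, and every vertical line still meets more than $s$ nonvertical classes above height $y_0$.

Define the height of a nonvertical class over $x$ to be the greatest height of one of its leaves over $x$, or $y_0$ if that is larger or there is no such leaf. For $2q<j\le R$, let $h_j(x)$ be the $(j-2q)$th largest of the heights of the nonvertical classes of $\sigma$. For $0\le j\le2q$, let $h_j$ be a fixed large constant. The functions $h_j$ are continuous and $1$-periodic, and the sets $K_j=\{y\ge h_j(x)\}$ increase with $j$.

For $j>2q$ the graph of $h_j$ is made of arcs of leaves, and two such graphs meet only at double points of $\sigma$. A vertical ray in such a $K_j$ meets at most $R-2q+1$ nonvertical classes. By Lemma \ref{lem:embed}, every $K_j$ embeds. Define $h_j'$ and $K_j'$ from $\sigma'$, using the same constant. Let $t\in\{0,\dots,R\}$ be maximal such that
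\[
\Omega=K_t\cup K_t'
\]
embeds. We count points of $\sigma\cap\sigma'$ outside and inside the image of $\Omega$.

\emph{Outside.} Let $t<j,j'\le R$. Then $K_j$ meets $gK'_{j'}$ for some $g\notin\pair\pi$, so neither of $K_j$ and $K'_{j'}$ contains the other. It follows that $j>2q$, that $j'>2q'$, and that the graph of $h_j$ meets $K'_{j'}$. The graph also meets $gK'_{j'}$, which is connected and not contained in $K_j$. The two closed sets
\[
K'_{j'}\qquad\text{and}\qquad\bigcup_{g\notin\pair\pi}gK'_{j'}
\]
are disjoint and, like the graph, invariant under $x\mapsto x+1$. So the graph enters and leaves each of them at least once per unit length. This gives eight points of $\sigma\cap\sigma'$. Since there are no triple points, different pairs $(j,j')$ give different points, and none of these lies in the image of $\Omega$. We have found $8(R-t)^2$ points.

\emph{Inside.} Put $m=\max(t-2q,0)$ and $m'=\max(t-2q',0)$. Each of the $4q$ vertical classes of $\sigma$ crosses the $m'$ graphs $h_j'$ with $2q'<j\le t$, and symmetrically. This gives $4qm'+4q'm$ points.

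Next choose a generic $2$-periodic function $\phi$ slightly below $\min(h_t,h_t')$, so close that all crossings above its graph lie in $\Omega$. The parts of the nonvertical leaves above $\phi$ are graphs over open intervals, with ends on the graph of $\phi$. Color these intervals red for $\sigma$ and blue for $\sigma'$. They satisfy the hypothesis of Lemma \ref{lem:overlap}. Graphs over overlapping intervals must cross, so we get $2mm'$ further points. All of these points are distinct in $T^\circ$, because $\Omega$ embeds.

Adding the contributions gives
\begin{align*}
i(\sigma,\sigma')+8qq'&\ge2(m+2q)(m'+2q')+8(R-t)^2\\
&\ge2t^2+8(R-t)^2\ge\tfrac85R^2,
\end{align*}
which is \eqref{eq:goal2}.
\end{proof}

\section{Cutting along many tori}\label{sec:many}

Call $N$ \emph{admissible} if it is irreducible, its boundary is incompressible, and $b_1(N)=k$. The last condition says that every closed orientable surface in $N$ separates. Cutting an admissible manifold along incompressible tori produces admissible manifolds. Let $\mathcal K$ denote the orientable twisted $I$-bundle over the Klein bottle.

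\subsection{Lower bounds for a single piece}

We need the following facts about an admissible $N$ with $k\ge1$ and slopes $\alpha=(\alpha_1,\dots,\alpha_k)$ on its boundary tori $T_1,\dots,T_k$. The Thurston norm of $\zeta\in H_2(N,\partial N)$ is written $\|\zeta\|$.

\begin{itemize}
\item[(S1)] The convex hull $P\subset H_1(N;\R)$ of the support of $\SFH$ is centrally symmetric. When centered at the origin, it has support function $\frac12(\|\zeta\|+\sum_i|\zeta\cdot\alpha_i|)$ \cite[Section 7]{FJR}.

\item[(S2)] Let $Z$ be an incompressible, norm-minimizing surface without closed components, whose boundary on each torus is coherently oriented and meets the sutures minimally. Decomposing along $Z$ gives a taut sutured manifold. Its Floer homology is nonzero, and is the summand lying over the face of $P$ determined by $[Z]$ \cite[Theorems 1.3 and 1.4]{Juh08}, \cite[Section 4]{Juh10}.

\item[(S3)] Replacing a suture by three parallel sutures doubles $\dim\SFH$. A solid torus with two sutures running $p$ times along the core has $\dim\SFH=p$ \cite[Section 9]{Juh10}.

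\item[(S4)] The graded Euler characteristic of $\SFH$ is $\tau(N)\prod_i(1-t_i)$, where $t_i=[\alpha_i]$ and $\tau$ is the Turaev torsion \cite{FJR}. If $k=2$, then $\tau(N)\in\Z[H_1(N)]$, and $\overline{\tau(N)}=h\,\tau(N)$ for some $h\in H_1(N)$. Moreover, the image of $\tau(N)$ under a Dehn filling with core $\kappa$ is $(1-\kappa)\tau(N(\beta))$ \cite{Turaev}. Here torsions are defined up to multiplication by $\pm H_1$, an ambiguity we denote by $\doteq$.
\end{itemize}

\begin{proposition}\label{prop:piece}
Let $N$ be admissible with $k\ge1$.
\begin{enumerate}
\item $\nu(N)\ge1$.
\item If $k=1$, $N\ne\mathcal K$, and $\lambda$ is the rational longitude, then $d(N,\lambda)\ge4$.
\item If $k=2$ and $N\ne T^2\times I$, then $\nu(N)\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\alpha$. Let $J$ be the set of $j$ such that $\alpha_j$ occurs with nonzero coefficient in some linear relation among $\alpha_1,\dots,\alpha_k$ in $H_1(N;\Q)$. A generic relation gives a class $\zeta_0$ with $\partial\zeta_0=\sum_{j\in J}m_j\alpha_j$ and all $m_j\ne0$. The other $\alpha_i$ are independent modulo the span of these $\alpha_j$. So for each choice of signs $\epsilon=(\epsilon_i)_{i\notin J}$, there is a class $\zeta_\epsilon$ with $\zeta_\epsilon\cdot\alpha_j=0$ for $j\in J$ and $\epsilon_i\,\zeta_\epsilon\cdot\alpha_i>0$ for $i\notin J$.

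For large $m$, represent $\zeta_\epsilon\pm m\zeta_0$ by a surface as in (S2). On each $T_j$ with $j\in J$, its boundary is nonempty and parallel to the sutures, and we place it in $R_+$. After decomposing, one of the annuli of $T_j$ carries three parallel sutures. By (S2) and (S3), the corresponding face of $P$ carries dimension at least $2^{|J|}$.

If the faces determined by two classes meet, then the support function is additive on those two classes. By (S1), the faces of the $2^{k-|J|}$ classes $\zeta_\epsilon+m\zeta_0$ are pairwise disjoint. Hence $d(N,\alpha)\ge2^k$, proving (1). For (2) and (3) we must show $d(N,\alpha)\ge2^{k+1}$, and there are three cases.

\emph{Case 1: $J\ne\emptyset$ and $\|\zeta_0\|>0$.} For large $m$ the norm is not additive on $\zeta_\epsilon+m\zeta_0$ and $\zeta_{\epsilon'}-m\zeta_0$. So we have twice as many disjoint faces as before.

\emph{Case 2: $J\ne\emptyset$ and $\|\zeta_0\|=0$.} A component of a surface representing $\zeta_0$ as in (S2) is a nonseparating incompressible annulus $A$, with boundary parallel to the sutures. Cutting along $A$ gives a manifold $N'$ that is admissible or a solid torus. Once each triple of parallel sutures arising as above is reduced to a single suture, each torus of $\partial N'$ has two sutures. Let $d'$ be the resulting dimension of $\SFH$.

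If $k=2$ and $\partial A$ lies on one torus, then $N'$ has two boundary tori, and $d(N,\alpha)\ge2d'\ge8$ by (1). Otherwise $A$ meets every $T_i$, the boundary of $N'$ is connected, and $d(N,\alpha)\ge2^kd'$. By (1) and (S3), $d'\ge2$ unless $N'=A\times I$. In that case $N$ is an annulus bundle over the circle, so it is $\mathcal K$ or $T^2\times I$.

\emph{Case 3: $J=\emptyset$.} This occurs only in (3). Suppose $d(N,\alpha)\le7$, and consider $\chi=(1-t_1)(1-t_2)\tau(N)$. Let $|\chi|\le7$ be the sum of the absolute values of its coefficients. We have $\chi\ne0$, since otherwise each of the four or more vertices of $P$ would carry dimension at least $2$.

On each coset of $\pair{t_1,t_2}\cong\Z^2$, every row and column of coefficients of $\chi$ sums to zero, so a coset on which $\chi\ne0$ contributes at least $4$ to $|\chi|$. Thus $\chi$ is supported on one coset, and $|\chi|$ is $4$ or $6$. By (S4), $\chi$ is invariant under a point reflection of that coset. If $|\chi|=6$, the positive coefficients and the negative coefficients both have odd sum, so the coefficient at the center would have both signs. Therefore $|\chi|=4$, and
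\[
\chi\doteq(1-t_1^{p_1})(1-t_2^{p_2}),\qquad p_1,p_2\ge1 .
\]
At most three dimensions of $\SFH$ remain, and they cancel in $\chi$, so they lie in a single grading. Being symmetric with at most five vertices, $P$ is a parallelogram. Its sides are parallel to $t_1$ and $t_2$ by (S1), and three of its vertices come from $\chi$. Hence $P$ is the Newton polygon of $\chi$.

Fill $T_2$ along $\alpha_2$. By (S4),
\[
p_2(1-t_1^{p_1})\doteq(1-\kappa)\chi_1\quad\text{in }\Z[H_1(N(\alpha_2))],
\]
where $\chi_1$ is the Euler characteristic of the knot Floer homology of the first core in the rational homology sphere $Y'=N(\alpha_1,\alpha_2)$. The image of $\chi_1$ in $\Z[H_1(Y')]$ is the Euler characteristic of $\HF(Y')$, whose coefficients are $\pm1$. So $\chi_1$ is nonzero modulo every prime. Since $t_1$ has infinite order, passing to the free quotient shows that $\kappa$ does too. Then $1-\kappa$ is not a zero divisor modulo any prime, and so $p_2=1$. It also follows that $H_1(T_2)$ injects into $H_1(N)$. Symmetrically, $p_1=1$ and $H_1(T_1)$ injects.

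By (S1), the Thurston norm now vanishes identically, so every class is represented by annuli with coherently oriented boundary. By injectivity, each such annulus joins $T_1$ to $T_2$, and two of them have different slopes on $T_1$. The JSJ piece containing $T_1$ therefore contains $T_2$ and has two different Seifert fibrations. This forces $N=T^2\times I$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:knots}]
Let $M$ be the exterior of $K\subset Y$, with meridian $\mu$. Cut the geodesic representative of $\Gamma(M)$ along $a_\mu$. This gives $\dim\HFK(Y,K)$ arcs in an annulus, of which at most $i(l_\mu,\Gamma(M))\le\dim\HF(Y)$ join the two sides. Each of the others passes the puncture on one side, and so crosses $a_\beta$ for every $\beta\ne\mu$. Thus
\[
r(M)\ge\dim\HFK(Y,K)-\dim\HF(Y),
\]
and (1) follows from Theorem \ref{thm:product}. In (2), the exterior of the pattern has $r\ge8$ by Proposition \ref{prop:piece}(3), so Theorem \ref{thm:links} gives the first inequality. The second holds because $\dim\HFK(C)\ge3$.
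\end{proof}

\subsection{Pieces with one boundary component}

Theorem \ref{thm:links} gains nothing from a piece with $r=2$, such as the trefoil exterior. For these we use Dehn fillings as well as sutures.

\begin{lemma}\label{lem:leaf}
Let $M\ne\mathcal K$ be admissible with one boundary torus, glued to the component $T$ of $\partial N$, and let $\Gamma=\Gamma(N,\alpha)$. Suppose that $i(a_\beta,\Gamma)\ge B$ for all $\beta$, and that $i(l_\beta,\Gamma)\ge B$ for all but at most two $\beta$. Then $\pair{\Gamma(M),\Gamma}\ge\frac65B$.
\end{lemma}

\begin{proof}
If $r(M)\ge3$, this follows from \eqref{eq:goal}. Otherwise $\gamma=\Gamma(M)$ meets some $a_u$ exactly twice. Proposition \ref{prop:piece}(2) gives $i(a_\lambda,\gamma)\ge4$ for the rational longitude $\lambda$, so $u\ne\lambda$. Hence $l_u$ is not a component of $\gamma$, every component meets $a_u$, and $i(l_u,\gamma)=\dim\HF(M(u))>0$.

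A component meeting $a_u$ once is simple, and so equals $l_\lambda$. Since $\gamma$ meets $a_\lambda$, it must be a single curve of multiplicity one. It cannot be pushed off $l_u$, so it crosses $a_u$ twice in the same direction. In a suitable basis $u,v$ of $\pi_1(T^\circ)$, it is therefore $v^2u^m$ with $m\ge1$. For $m=1$ this curve is simple. For $m=2$ it is $vwv^{-1}w$, where $w=vu$ has slope $\lambda$, and it meets $a_\lambda$ only twice. Thus $m\ge3$.

The geodesic $\gamma$ consists of two simple arcs spanning the annulus $T^\circ\smallsetminus a_u$, with no bigon between them. Its isotopy type is determined by the order of its two points on $a_u$, and one order would create an unpunctured bigon across $a_u$. So, with $u$ vertical, $\gamma$ is isotopic to the projection of the polygonal path through
\[
(0,\varepsilon),\qquad(1,1-\varepsilon),\qquad(2,m+\varepsilon).
\]
This is the union of a bigon $C$ around the puncture and two segments $U$ and $V$ joining the corners of $C$, of slopes $\beta_1=1$ and $\beta_2=m-1$. Put $\Gamma$ in minimal position with $\gamma$, away from its double points, and write $|\cdot|$ for the number of intersections with $\Gamma$. Then $i(\gamma,\Gamma)=|U|+|V|+|C|$.

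Together with either side of $C$, the segments $U$ and $V$ form copies of $l_{\beta_1}$ and $l_{\beta_2}$. The parts of $U$ and $V$ between consecutive crossings form a copy of $l_u$. One of these three distinct slopes is not exceptional, so
\[
2|U|+2|V|+|C|\ge2B.
\]
The curve $e_{\beta_1}$ can be drawn in $U\cup C$, covering it twice, and likewise $e_{\beta_2}$ in $V\cup C$. If $e_{\beta_j}$ has multiplicity $q_j$ in $\Gamma$, then $i(e_{\beta_j},\Gamma)=2\,i(a_{\beta_j},\Gamma)-2q_j$ by Proposition \ref{prop:shape}(1) and Theorem \ref{thm:HRW}. Also $4(q_1+q_2)\le i(a_{\beta_1},\Gamma)$ by \eqref{eq:eight}. Therefore
\[
|U|+|V|+2|C|\ge i(a_{\beta_1},\Gamma)+i(a_{\beta_2},\Gamma)-q_1-q_2\ge\tfrac74B.
\]
Adding the two inequalities gives $i(\gamma,\Gamma)\ge\frac54B$.
\end{proof}

We also use a theorem of Gabai \cite[Theorem 1.8 and Corollary 2.4]{Gabai}: if $Q$ is hyperbolic with toral boundary, and some nonzero class in $H_2(Q,\partial Q)$ is represented by a surface missing the boundary torus $T$, then at most one Dehn filling of $Q$ along $T$ is reducible. Such a class exists whenever $Q$ has at least three boundary tori, since then $b_1(Q)>b_1(T)$.

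\begin{proposition}\label{prop:leaves}
Let $X$ be admissible. Suppose that its interior contains $\ell\ge2$ disjoint submanifolds $M_1,\dots,M_\ell$, each bounded by one incompressible torus and none homeomorphic to $\mathcal K$. Then $\nu(X)\ge(6/5)^{\ell-2}$.
\end{proposition}

\begin{proof}
We induct on $\ell$. For $\ell=2$, use Proposition \ref{prop:piece}(1) if $\partial X\ne\emptyset$. If $X$ is closed, that proposition and Theorem \ref{thm:product} give $\dim\HF(X)\ge\frac85$, so $\nu(X)\ge1$.

Let $\ell\ge3$. The tori $\partial M_i$ are then neither parallel to each other nor boundary-parallel. Extend them to a maximal family of disjoint incompressible tori with these properties. Starting from $M_1$, absorb the adjacent piece as long as it has exactly two boundary components. Because $\ell\ge3$, this process stops before reaching another $M_i$. We obtain $X=M\cup_TN$, where $N$ contains $M_2,\dots,M_\ell$ and the piece $Q\subset N$ adjacent to $T$ has at least three boundary tori. Moreover $M\ne\mathcal K$, since either $M=M_1$ or $M$ contains an essential torus.

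By geometrization, $Q$ is hyperbolic or is the product of a pair of pants with a circle. In either case, $Q(\beta)$ is irreducible for all but at most one slope $\beta$ on $T$. It then has incompressible boundary, since it has at least two boundary tori. Fix slopes $\alpha$ on the $k$ tori of $\partial X$, and exclude also the exceptional slope of Proposition \ref{prop:shape}(3). For every remaining $\beta$, the manifold $N(\beta)$ is admissible, and $\partial M_2,\dots,\partial M_\ell$ are incompressible in it.

The inductive hypothesis applies to $N$ and to these fillings. By \eqref{eq:arc} and Proposition \ref{prop:shape}(3), $\Gamma(N,\alpha)$ satisfies the hypotheses of Lemma \ref{lem:leaf} with $B=2^{k+1}(6/5)^{\ell-3}$. Hence $2d(X,\alpha)\ge2^{k+1}(6/5)^{\ell-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the tori are nested, they cut $Y$ into two pieces with $\nu\ge1$ and $n-1$ pieces with $\nu\ge2$, by Proposition \ref{prop:piece}. Applying Theorem \ref{thm:links} once for each torus gives
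\[
\dim\HF(Y)=2\nu(Y)\ge2\cdot(4/5)^n\cdot2^{n-1}=(8/5)^n.
\]

In general, put $D=\log_2\dim\HF(Y)$, so that $\nu(Y)=2^{D-1}$. The case of a single torus shows that $D\ge1$. The tori are the edges of a tree whose vertices are the complementary pieces. Let this tree have $\ell$ vertices of valence one and $b$ of valence two. It has at most $\ell-2$ other vertices, so
\[
n\le b+2\ell-3.
\]

Cut $Y$ along the tori adjacent to pieces of valence two, of which there are at most $2b$. Theorem \ref{thm:links} and Proposition \ref{prop:piece} give $\nu(Y)\ge(4/5)^{2b}2^b=(32/25)^b$. Since $(32/25)^3>2$, we get $b\le3(D-1)$.

Suppose that exactly $\ell_0$ of the pieces of valence one are copies of $\mathcal K$. Shrink the pieces of valence one slightly, so that they are disjoint and have connected complement. Since $H_1(\mathcal K,\partial\mathcal K)=\Z/2$, the group $H_1(Y)$ surjects onto $(\Z/2)^{\ell_0}$, and so $\ell_0\le D$. Since $(6/5)^4>2$, Proposition \ref{prop:leaves} gives $\ell-\ell_0\le2+4(D-1)$; this is trivially true if $\ell-\ell_0<2$. Altogether,
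\[
n\le3(D-1)+2\bigl(D+2+4(D-1)\bigr)-3=13D-10,
\]
and therefore $D>n/13$.
\end{proof}

\section{Examples}\label{sec:examples}

Let $Y_n$ be the splice of the trefoil with the $(n-1)$-fold iterated untwisted Whitehead double of the trefoil. This homology sphere has exactly $n$ JSJ tori. They are nested, and they cut it into two trefoil exteriors and $n-1$ copies of the Whitehead link exterior. By the pairing theorems \cite{LOT,LOTb}, $\HF(Y_n)$ is the homology of a box tensor product of two fixed modules with $n-1$ copies of one bounded, finite-dimensional bimodule. Counting generators gives $\dim\HF(Y_n)\le C^n$ for some $C$. Together with Theorem \ref{thm:main}, this proves Corollary \ref{cor:f}. (For reducible manifolds, apply the theorem to each prime summand and use the K\"unneth formula.)

Next, let $M_1$ be the exterior of the right-handed trefoil. Its curve meets the arc of slope $2$ twice, so $r(M_1)=2$. Let $M_2$ be the exterior of an alternating knot with signature $0$ and determinant $4m+1$, such as a suitable twist knot. The description of thin knot complexes in \cite{Pet} gives $\Gamma(M_2)=l_\lambda\sqcup m\,e_\mu$, so $r(M_2)=4m$. Fix a gluing that takes the slope $2$ to $\mu$. By Proposition \ref{prop:shape}(1),
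\[
\dim\HF(M_1\cup M_2)=4m+O(1),\qquad\text{while}\qquad r(M_1)r(M_2)=8m.
\]
Thus the best constant in Theorem \ref{thm:product} lies between $\frac25$ and $\frac12$.

\section{Future directions}

We do not expect the base $2^{1/13}$ to be close to the truth. Much of the loss comes from pieces with three or more boundary tori, for which we use only the bound $d(N,\alpha)\ge2^k$. A bound of the form $A^k$ with $A$ sufficiently larger than $2$ would improve the base and make the Dehn filling argument unnecessary. It would also be interesting to know whether $f(n)^{1/n}$ converges, and to find the best constants in Theorem \ref{thm:product} and Corollary \ref{cor:knots}(2).

Our method requires every torus to separate, since the pairing \eqref{eq:pair} does not describe gluing a manifold to itself. It also gives no information about atoroidal manifolds, and so does not address the existence of hyperbolic L-space homology spheres.

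\begin{thebibliography}{99}

\bibitem{BE} N. Bagherifard and E. Eftekhary, \emph{Heegaard Floer homology, degree-one maps and splicing knot complements}, arXiv:1801.05722.

\bibitem{BHS} J. A. Baldwin, J. Hanselman, and S. Sivek, \emph{Ribbon concordance and fibered predecessors, II: the general case}, arXiv:2602.21109.

\bibitem{Eft} E. Eftekhary, \emph{Bordered Floer homology and existence of incompressible tori in homology spheres}, Compos. Math. \textbf{154} (2018).

\bibitem{FJR} S. Friedl, A. Juh\'asz, and J. Rasmussen, \emph{The decategorification of sutured Floer homology}, J. Topol. \textbf{4} (2011).

\bibitem{Gabai} D. Gabai, \emph{Foliations and the topology of $3$-manifolds. II}, J. Differential Geom. \textbf{26} (1987).

\bibitem{HRW} J. Hanselman, J. Rasmussen, and L. Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. \textbf{37} (2024); arXiv:1604.03466.

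\bibitem{HRW2} J. Hanselman, J. Rasmussen, and L. Watson, \emph{Heegaard Floer homology for manifolds with torus boundary: properties and examples}, Proc. Lond. Math. Soc. \textbf{125} (2022); arXiv:1810.10355.

\bibitem{HL} M. Hedden and A. S. Levine, \emph{Splicing knot complements and bordered Floer homology}, J. Reine Angew. Math. \textbf{720} (2016); arXiv:1210.7055.

\bibitem{Juh06} A. Juh\'asz, \emph{Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. \textbf{6} (2006).

\bibitem{Juh08} A. Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol. \textbf{12} (2008).

\bibitem{Juh10} A. Juh\'asz, \emph{The sutured Floer homology polytope}, Geom. Topol. \textbf{14} (2010).

\bibitem{LOT} R. Lipshitz, P. Ozsv\'ath, and D. Thurston, \emph{Bordered Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{254} (2018).

\bibitem{LOTb} R. Lipshitz, P. Ozsv\'ath, and D. Thurston, \emph{Bimodules in bordered Heegaard Floer homology}, Geom. Topol. \textbf{19} (2015).

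\bibitem{Pet} I. Petkova, \emph{Cables of thin knots and bordered Heegaard Floer homology}, Quantum Topol. \textbf{4} (2013).

\bibitem{Shen} W. Shen, \emph{Knot Floer homology of satellite knots with $(1,1)$-patterns} (rank inequality), as cited in \cite[Section 1]{BHS}.

\bibitem{Turaev} V. Turaev, \emph{Torsions of $3$-dimensional manifolds}, Progress in Mathematics 208, Birkh\"auser, 2002.

\bibitem{Zarev} R. Zarev, \emph{Bordered Floer homology for sutured manifolds}, arXiv:0908.1106.

\end{thebibliography}

\end{document}
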